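\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate[1]{label=(\roman{*}),ref=(\roman{*})}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathfrak X}
\newcommand{\Sch}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\nnorm}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

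\title[Daugavet points and the isomorphic structure of Banach spaces]{Daugavet points, super Daugavet points and the isomorphic structure of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every infinite dimensional real Banach space has an equivalent norm for which both the space and its dual contain a Daugavet point. These two points can be taken to be extreme super $\Delta$-points, and hence ccw $\Delta$-points.

We then show that the theorem does not extend to super Daugavet points. An equivalent norm with such a point exists whenever the space contains an unconditional basic sequence, complemented or not. However, there is an infinite dimensional reflexive space in which no subspace has a super Daugavet point under any equivalent norm.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a real Banach space, $B_X$ and $S_X$ are its closed unit ball and unit sphere, and $X^*$ is its dual. By a \emph{slice} of $B_X$ we mean a non-empty set of the form $\{y\in B_X: x^*(y)>\alpha\}$. A \emph{ccs} is a set $\sum_{i=1}^n\lambda_iC_i$, where $\lambda_i>0$, $\sum_i\lambda_i=1$ and the $C_i$ are slices. If the $C_i$ are only required to be non-empty relatively weakly open subsets of $B_X$, the set is a \emph{ccw}. We study the following localizations of the Daugavet property and its relatives, which come from \cite{AHLP} and \cite{MPRZ}.

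\begin{defn}\label{defn:points}
Let $x\in S_X$, and consider for $C\subset B_X$ the condition
\begin{equation}\label{eq:far}
\sup_{y\in C}\norm{x-y}=2.
\end{equation}
\begin{enumerate}
\item We call $x$ a \emph{Daugavet point}, a \emph{super Daugavet point} or a \emph{ccs Daugavet point} if \eqref{eq:far} holds, respectively, for all slices, all non-empty relatively weakly open subsets of $B_X$, or all ccs.
\item We call $x$ a \emph{$\Delta$-point}, a \emph{super $\Delta$-point}, a \emph{ccs $\Delta$-point} or a \emph{ccw $\Delta$-point} if \eqref{eq:far} holds, respectively, for all slices, all relatively weakly open subsets of $B_X$, all ccs, or all ccw that contain $x$.
\end{enumerate}
\end{defn}

Each notion in (i) implies the ones listed before it, and ccw $\Delta$ implies the other three notions in (ii); see \cite[Section~2]{MPRZ}.

Mart\'in, Perreau and Rueda Zoca asked whether there are isomorphic obstructions to the existence of such points \cite[Question~7.7]{MPRZ}. Abrahamsen, Aliaga, Lima, Martiny, Perreau, Proch\'azka and Veeorg proved that every infinite dimensional space can be renormed with a $\Delta$-point, and with a super $\Delta$-point if it fails the Schur property \cite[Theorem~4.1]{AALMPPV}. The dual of the renormed space then has a weak$^*$ super $\Delta$-point \cite[Corollary~5.8]{AALMPPV}. They also showed that the space with a Daugavet point found by Veeorg \cite{Vee} is isomorphic to $\ell_1$. Their paper leaves open whether $\ell_1$ can be renormed with a super $\Delta$-point, and whether ccw $\Delta$-points can be obtained in general \cite[Remark~4.3]{AALMPPV}.

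The strongest renorming results for Daugavet points that we know of are due to Haller, Langemets, Perreau and Veeorg \cite[Theorems~1.2 and~1.3]{HLPV}. They renorm every space with a weakly null unconditional basis to have a super Daugavet point. They also renorm every space containing a \emph{complemented} unconditional basic sequence to have a Daugavet point, together with a weak$^*$ Daugavet point in the dual.

In Section~\ref{sec:daugavet} we remove all structural assumptions from the latter result. Every infinite dimensional space $X$ has an equivalent norm for which $X$ and $X^*$ each contain a point that is both a Daugavet point and a ccw $\Delta$-point (Theorem~\ref{thm:daugavet}). In the dual, these properties hold for the weak topology and not only for the weak$^*$ topology. In particular, both questions from \cite{AALMPPV} mentioned above have positive answers.

One would next like to replace ``Daugavet'' by ``super Daugavet''. In Section~\ref{sec:unconditional} we do so for the space $X$ whenever it contains an unconditional basic sequence (Theorem~\ref{thm:super}). The sequence need not be complemented or weakly null, so $\ell_1$ is included.

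Section~\ref{sec:counter} shows that some assumption is necessary. We construct an infinite dimensional reflexive space in which no subspace admits an equivalent norm with a super Daugavet point (Theorem~\ref{thm:counter}). Thus there is no isomorphic obstruction to Daugavet points in infinite dimension, but there is one to super Daugavet points. Together, the results determine which of the seven notions in Definition~\ref{defn:points} can be produced by renorming in every infinite dimensional space (Corollary~\ref{cor:summary}).

\subsection*{Notation}
We follow \cite{AK} for Banach space terminology. Numbered items in \cite{AALMPPV}, \cite{HLPV} and \cite{MPRZ} refer to the arXiv versions.

Suppose that $x\in S_X$ and that $A\subset B_X$ consists of points at distance $2$ from $x$. It is immediate that $x$ is a Daugavet point if $\conv A$ is norm dense in $B_X$, a super $\Delta$-point if $x$ is in the weak closure of $A$, and a super Daugavet point if $A$ is weakly dense in $B_X$. Also, an extreme super $\Delta$-point $x$ is a ccw $\Delta$-point \cite[Proposition~3.13]{MPRZ}. Indeed, if $x\in\sum_i\lambda_iC_i$, then $x\in\bigcap_iC_i\subset\sum_i\lambda_iC_i$.

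We use two classical theorems, both proved in \cite{Die}. Rosenthal's theorem says that a bounded sequence has a subsequence that is either weakly Cauchy or equivalent to the unit vector basis of $\ell_1$. The Josefson--Nissenzweig theorem says that the dual of an infinite dimensional space contains a normalized weak$^*$ null sequence.

\section{Renorming any Banach space and its dual to have a Daugavet point}\label{sec:daugavet}

The main result of this section allows us to prescribe the two points in advance.

\begin{thm}\label{thm:daugavet}
Let $X$ be an infinite dimensional Banach space, and let $x_0\in X$ and $x_0^*\in X^*$ satisfy $x_0^*(x_0)=1$. There is an equivalent norm on $X$ such that
\begin{enumerate}
\item $x_0$ is a Daugavet point and an extreme super $\Delta$-point in $X$;
\item $x_0^*$ is a Daugavet point and an extreme super $\Delta$-point in $X^*$, for the dual norm.
\end{enumerate}
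In particular, both are ccw $\Delta$-points.
\end{thm}

The construction in \cite[Section~4]{AALMPPV} starts from a weakly null basic sequence. For our purposes it is enough that $0$ be a weak cluster point of the sequence. This can always be arranged by using long, almost Euclidean blocks, a familiar device (compare \cite{Kad}).

\begin{lem}\label{lem:cluster}
Let $(f_n)$ be a bounded sequence in a Banach space with no norm convergent subsequence. There are a seminormalized basic sequence $(\psi_n)$ and a partition of $\N$ into finite intervals $I_1<I_2<\cdots$ such that:
\begin{enumerate}
\item if $n\in I_k$, then $\psi_n\in\conv\{\pm f_i:i\ge k\}$;
\item for each infinite $M\subset\N$, the subsequence of $(\psi_n)$ indexed by $\bigcup_{k\in M}I_k$ has $0$ as a weak cluster point;
\item if $(f_n)$ is an unconditional basic sequence, then so is $(\psi_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
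Passing to a subsequence, we may assume that $\inf_{n\ne m}\norm{f_n-f_m}>0$ and that one of Rosenthal's alternatives holds. If $(f_n)$ is weakly Cauchy, then $\frac12(f_{2n}-f_{2n-1})$ is seminormalized and weakly null. We let $(\psi_n)$ be a basic subsequence of it, and put $I_k:=\{k\}$.

Suppose that $(f_n)$ is equivalent to the unit vector basis of $\ell_1$. Split it into consecutive groups $(f_{k,\omega})_{\omega\in\{-1,1\}^k}$, $k\in\N$, and put
\[
\psi_{k,i}:=2^{-k}\sum_{\omega}\omega_if_{k,\omega},\qquad 1\le i\le k.
\]
The norm of $\sum_{k,i} a_{k,i}\psi_{k,i}$ is equivalent to $\sum_k2^{-k}\sum_\omega|\sum_ia_{k,i}\omega_i|$. So these vectors form a seminormalized unconditional basic sequence. Enumerate them group by group, with $I_k$ indexing the $k$-th group. For functionals $\varphi_1,\dots,\varphi_r$, Bessel's inequality gives
\[
\sum_{i=1}^k\sum_{l=1}^r\varphi_l(\psi_{k,i})^2\le\sup_n\norm{f_n}^2\sum_{l=1}^r\norm{\varphi_l}^2 .
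\]
Hence $\min_i\max_l|\varphi_l(\psi_{k,i})|\to0$ as $k\to\infty$, which proves (ii).
\end{proof}

\begin{lem}\label{lem:systems}
For every infinite dimensional Banach space $Y$ there are bounded sequences $(u_n),(v_n)$ in $Y$ and $(g_n),(h_n)$ in $Y^*$ such that:
\begin{enumerate}
\item $g_n(u_m)=h_n(v_m)=\delta_{nm}$ and $h_n(u_m)=0$ for all $n,m$;
\item $(u_n)$ is basic and has $0$ as a weak cluster point;
\item $(h_n)$ is weak$^*$ null and has $0$ as a weak cluster point.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:cluster} to a normalized weak$^*$ null sequence in $Y^*$. The resulting sequence $(\psi_n)$ is again weak$^*$ null. As it is basic and seminormalized, there is $K$ such that each $\psi_n$ has distance at least $1/K$ from the span of the others. If $F\subset\N$ is finite and $n\in F$, the restriction of $\psi_n$ to $\bigcap_{m\in F\setminus\{n\}}\ker\psi_m$ therefore has norm at least $1/K$. So there is $v\in Y$ with $\norm v\le2K$ and $\psi_m(v)=\delta_{mn}$ for $m\in F$.

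We choose $k_1<k_2<\cdots$ inductively, and write $F_0:=\emptyset$ and $F_r:=I_{k_1}\cup\dots\cup I_{k_r}$. Suppose that $(v_m,h_m)_{m\in F_{r-1}}$ is a biorthogonal system with each $h_m\in\spn\{\psi_i:i\in F_{r-1}\}$. Take $k_r$ so large that, for all $n\in I_{k_r}$, the functional
\[
h_n:=\psi_n-\sum_{m\in F_{r-1}}\psi_n(v_m)h_m
\]
satisfies $\norm{h_n-\psi_n}\le1/r$. For these $n$, choose $v_n$ with $\norm{v_n}\le2K$ and $\psi_m(v_n)=\delta_{mn}$ for $m\in F_r$. Then $(v_m,h_m)_{m\in F_r}$ is biorthogonal.

Keep only the pairs with index in $\bigcup_{r\text{ even}}I_{k_r}$, and relabel them by $\N$. They satisfy (iii). The subspace $Z:=\bigcap_n\ker h_n$ contains the discarded vectors, so it is infinite dimensional. Lemma~\ref{lem:cluster}, applied to a separated sequence in $S_Z$, gives $(u_n)$. Let the $g_n$ be Hahn--Banach extensions of its coordinate functionals.
\end{proof}

The vectors $e+u_n$ and the functionals $e^*-2g_n$ in the next proof are modelled on \cite[Sections~3 and~4]{AALMPPV}. The use of $\ell_1$-sums to push points to distance $2$ appears in \cite{HLPV}. Here we split off only finitely many dimensions, so no infinite dimensional complemented subspace with special structure is required.

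\begin{proof}[Proof of Theorem~\ref{thm:daugavet}]
Write $\ker x_0^*=\spn\{e,a,c\}\oplus Y$, with $e,a,c$ linearly independent and $Y$ closed, and put $b:=x_0-e$. Then $X=\spn\{e,a,b,c\}\oplus Y$. Let $e^*,a^*,b^*,c^*$ be the corresponding coordinate functionals, which vanish on $Y$. Thus
\[
x_0=e+b\qquad\text{and}\qquad x_0^*=b^*.
\]
Apply Lemma~\ref{lem:systems} to $Y$, and extend $g_n$ and $h_n$ by zero on $\spn\{e,a,b,c\}$. The set
\[
D:=\Big\{w\in Y:\norm w\le2\sup_n\norm{v_n},\ \sup_{n,m}|h_n(w)-h_m(w)|\le2\Big\}
\]
is a bounded symmetric convex neighbourhood of $0$ in $Y$, and it contains every $2v_n$. Multiplying all $u_n$ by a large constant and dividing all $g_n$ by it, we may assume that $|g_n|\le\frac12$ on $D$. Put
\[
Q:=\conv\big(\{\pm(e+u_n):n\in\N\}\cup(a+D)\cup(-a+D)\big).
\]
This is a bounded symmetric convex neighbourhood of $0$ in $X_0:=\spn\{e,a\}\oplus Y$. Let $N$ be its Minkowski functional, let $\pi\colon X\to X_0$ be the projection with kernel $\spn\{b,c\}$, and define
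\[
\nnorm x:=\max\Big\{|c^*(x)|+N(\pi x),\ \sup_n|b^*(x)+h_n(x)|\Big\}.
\]
Since $h_n(x)\to0$, we have $|b^*(x)|\le\nnorm x$. Hence $\nnorm\cdot$ is an equivalent norm. Let $B$ be its unit ball and $B^*$ the dual unit ball.

(i) The functionals $e^*\pm a^*$, $e^*$ and $e^*-2g_n$ are bounded by $1$ on $Q$. Consequently
\begin{equation}\label{eq:functionals}
e^*,\qquad e^*\pm a^*,\qquad e^*\pm c^*,\qquad e^*-2g_n,\qquad b^*
\end{equation}
all belong to $B^*$, and they all equal $1$ at $x_0$. Each $x_0+u_n$ lies in $B$, and $x_0$ is a weak cluster point of these vectors. Thus $\nnorm{x_0}=1$.

Let $A$ be the set of points of $B$ that have one of the forms
\[
\beta b\pm c,\qquad \beta b\pm(e+u_n),\qquad \beta b\pm a+w\qquad(\beta\in\R,\ n\in\N,\ w\in D).
\]
At each point of $A$, one of the functionals \eqref{eq:functionals} equals $-1$. So all points of $A$ are at distance $2$ from $x_0$. Since $x_0+u_n\in A$, the point $x_0$ is a super $\Delta$-point.

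To see that it is a Daugavet point, we show that every $x$ with $\nnorm x<1$ lies in $\conv A$. Write $x=\beta b+\gamma c+q$ with $q\in X_0$. Then $q\in(1-|\gamma|)Q$, so
\[
q=(1-|\gamma|-\lambda)q_1+\lambda(sa+w)
\]
for some $0\le\lambda\le1-|\gamma|$, $q_1\in\conv\{\pm(e+u_n):n\in\N\}$, $|s|\le1$ and $w\in D$. By the definition of $D$, the interval
\[
I:=\big[-1-\inf_nh_n(w),\,1-\sup_nh_n(w)\big]
\]
is non-empty. As $h_n(x)=\lambda h_n(w)$ and $|\beta+h_n(x)|\le1$ for all $n$, we have $\beta\in(1-\lambda)[-1,1]+\lambda I$. Write $\beta=(1-\lambda)\beta'+\lambda\beta''$ accordingly. With the appropriate sign,
\[
x=|\gamma|(\beta'b\pm c)+(1-|\gamma|-\lambda)(\beta'b+q_1)+\lambda(\beta''b+sa+w).
\]
Each of the three vectors in parentheses is in $\conv A$, as required.

Finally, suppose that $x_0\pm y\in B$. All functionals \eqref{eq:functionals} vanish at $y$, so $y\in Y$ and $g_n(y)=0$ for all $n$. Moreover, $e+y$ is a limit of points of $Q$. Since $e^*(e+y)=1$, the total weight that these convex combinations give to the vectors $e+u_n$ tends to $1$. Hence $y$ is in the closed span of the basic sequence $(u_n)$, and $y=0$. So $x_0$ is extreme.

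(ii) Put
\[
L:=\Big\{b^*+\sum_n\lambda_nh_n:\lambda_n\ge0,\ \sum_n\lambda_n\le1\Big\},\qquad
P:=\{\psi\circ\pi:\psi\in X_0^*,\ |\psi|\le N\}.
\]
Both sets are convex and weak$^*$ compact. For $L$ this holds because $(\lambda_n)\mapsto\sum_n\lambda_nh_n$ is the adjoint of an operator from $X$ to $c_0$. The norm $\nnorm\cdot$ is the supremum of the functionals in $\pm L$ and $\pm c^*+P$. The convex hull of finitely many weak$^*$ compact convex sets is weak$^*$ compact, so
\begin{equation}\label{eq:dualball}
B^*=\conv\big(L\cup(-L)\cup(c^*+P)\cup(-c^*+P)\big).
\end{equation}
Since $0$ is a weak cluster point of $(h_n)$, Mazur's theorem shows that $L$ is the norm closed convex hull of the functionals $b^*+h_n$. Therefore $B^*$ is the norm closed convex hull of
\[
A^*:=\{\pm(b^*+h_n):n\in\N\}\cup(c^*+P)\cup(-c^*+P).
\]
The vectors $b$, $b\pm c$ and $b-2v_n$ lie in $B$, and $b^*$ equals $1$ at all of them. Every element of $A^*$ equals $-1$ at one of them, and so is at distance $2$ from $b^*$. Thus $b^*$ is a Daugavet point. It is a weak cluster point of $(b^*+h_n)$, so it is also a super $\Delta$-point.

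If $b^*\pm y^*\in B^*$, then $y^*$ vanishes at $b$ and at each $b-2v_n$. In particular $(b^*+y^*)(b)=1$, and \eqref{eq:dualball} forces $b^*+y^*\in L$. So $y^*=\sum_n\lambda_nh_n$, where $\lambda_n=y^*(v_n)=0$. Hence $b^*$ is extreme.
\end{proof}

\section{Super Daugavet points from unconditional basic sequences}\label{sec:unconditional}

Daugavet points do not pass to superspaces, which is why a complemented subspace is needed in \cite{HLPV}. We keep the idea, taken from that paper, of exploiting the positive cone of an unconditional sequence. However, we use this cone to define an order unit norm directly on the whole space.

\begin{thm}\label{thm:super}
If a Banach space $X$ contains an unconditional basic sequence, then it has an equivalent norm with an extreme super Daugavet point.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cluster}, $X$ contains a seminormalized unconditional basic sequence $e,u_1,u_2,\dots$ such that $0$ is a weak cluster point of $(u_n)$. Let $Z$ be its closed span, and let $K$ bound the norms of all coordinate projections on $Z$. Choose $e^*\in X^*$ with $e^*(e)=1$ and $e^*(u_n)=0$ for all $n$, and put
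\[
\Psi:=\{\psi\in X^*:\norm\psi\le K+1,\ \psi(e)=0,\ \psi(u_n)\ge0\text{ for all }n\}.
\]
Every $\psi\in B_{X^*}$ with $\psi(e)=0$ belongs to $\Psi-\Psi$. Indeed, let $P$ be the coordinate projection of $Z$ onto the closed span of $\{u_n:\psi(u_n)\ge0\}$, and let $\psi_1$ be a Hahn--Banach extension of $\psi\circ P$. Then both $\psi_1$ and $\psi_1-\psi$ are in $\Psi$.

Put $\Phi:=e^*+\Psi$ and $\nnorm x:=\sup_{\varphi\in\Phi}|\varphi(x)|$. We have $|e^*(x)|\le\nnorm x$, and the previous paragraph gives $\dist(x,\R e)\le4\nnorm x$. So $\nnorm\cdot$ is an equivalent norm, and $\nnorm e=1$. If $\nnorm{e\pm y}\le1$, then all $\varphi\in\Phi$ vanish at $y$. Hence $e$ is extreme.

Let $\nnorm y\le1$ and $n\in\N$. The function $t\mapsto\inf_{\varphi\in\Phi}\varphi(y-tu_n)$ is continuous and is at least $-1$ at $t=0$. Since $\varphi(u_n)\ge0$ for all $\varphi\in\Phi$, it is at most $1-t\nnorm{u_n}$ for $t\ge0$. So it equals $-1$ at some $t_n\in[0,2/\nnorm{u_n}]$. Put $y_n:=y-t_nu_n$. Then
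\[
\inf_{\varphi\in\Phi}\varphi(y_n)=-1\qquad\text{and}\qquad\sup_{\varphi\in\Phi}\varphi(y_n)\le1,
\]
so $\nnorm{y_n}=1$ and $\nnorm{e-y_n}=2$. The sequence $(t_n)$ is bounded, and hence $y$ is a weak cluster point of $(y_n)$. Thus $e$ is a super Daugavet point.
\end{proof}

\begin{rem}
The theorem applies to every space that contains $\ell_1$, and hence to every infinite dimensional Schur space. It also applies to every infinite dimensional subspace of a space with an unconditional basis.
\end{rem}

\section{A reflexive space that cannot be renormed with a super Daugavet point}\label{sec:counter}

The rest of the paper is devoted to the following theorem.

\begin{thm}\label{thm:counter}
There is an infinite dimensional separable reflexive Banach space $\X$ such that no closed subspace of $\X$ has an equivalent norm with a super Daugavet point.
\end{thm}

By Theorem~\ref{thm:super}, such a space contains no unconditional basic sequence. Ours is a variant of the asymptotic $\ell_1$ space of Argyros and Deliyanni \cite{AD}. The tools in the first two subsections are adapted from that area. The coding goes back to Maurey and Rosenthal \cite{MR} and Gowers and Maurey \cite{GM}, rapidly increasing sequences to \cite{Sch} and \cite{GM}, and the Schreier averages to \cite{AD}. For exact vectors and dependent sequences see \cite{AT}. We prove all the estimates in the form we need.

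The link with super Daugavet points is as follows. Suppose that the midpoint of two points $y,y'$ of the ball is close to a super Daugavet point. Then we can move $y$ by a definite amount, in a direction supported arbitrarily far out, and essentially remain in the ball. The same is true for $y'$. We have no control over these directions, and they change after each move. Nevertheless, in $\X$ we can combine the moves so that the midpoint hardly changes while $y$ travels further than the diameter of the ball.

\subsection{The space}

For $x\in c_{00}$, let $\ran x$ be the smallest interval containing $\supp x$. For an interval $E\subset\N$, let $Ex$ be the restriction of $x$ to $E$. Inequalities such as $N<x<y$ refer to supports. A \emph{block sequence} is a sequence $x_1<x_2<\cdots$ of non-zero elements of $c_{00}$. Elements of $c_{00}$ also act as functionals in the usual way.

The Schreier families \cite{AA} are defined as follows. The family $\Sch_0$ consists of $\emptyset$ and the singletons. The family $\Sch_{n+1}$ consists of $\emptyset$ and the unions $F_1\cup\dots\cup F_d$ of sets $F_1<\dots<F_d$ in $\Sch_n$ with $d\le\min F_1$. We use the following standard facts (see \cite{AA,OTW}). The families increase with $n$. Each is closed under taking subsets and under \emph{spreading}, that is, replacing $\{s_1<\dots<s_d\}$ by $\{t_1<\dots<t_d\}$ with $t_i\ge s_i$. Moreover,
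\begin{equation}\label{eq:convolution}
F_1<\dots<F_d\text{ in }\Sch_r,\quad\{\min F_i\}_{i\le d}\in\Sch_n\quad\Longrightarrow\quad\bigcup_iF_i\in\Sch_{n+r}.
\end{equation}
A finite block sequence $(x_k)$ is \emph{$n$-admissible} if $\{\min\supp x_k\}_k\in\Sch_n$.

Let $n\ge1$ and $\eps>0$. A finite sequence $(a_k,t_k)$, with $a_k>0$ and integers $t_1<t_2<\cdots$, is an \emph{$(n,\eps)$-average} if
\[
\sum_ka_k\le1,\qquad\{t_k\}_k\in\Sch_n,\qquad\sum_{t_k\in G}a_k\le\eps\quad\text{for all }G\in\Sch_{n-1}.
\]
It is \emph{complete} if $\sum_ka_k=1$. Whenever an average is used with a block sequence $(x_k)$, it is understood that $t_k=\min\supp x_k$.

We will have to choose each coefficient before the later vectors are known. So consider the following game. In round $k$, the first player names a number $a_k>0$ and an integer $N_k$. The second player answers with an integer $t_k>\max\{N_k,t_{k-1}\}$, where $t_0:=0$.

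\begin{lem}\label{lem:game}
For all $n\ge1$ and $\eps>0$, the first player has a strategy that stops after finitely many rounds with a complete $(n,\eps)$-average.
\end{lem}

\begin{proof}
Fix an integer $L\ge2/\eps$. For $n=1$, name $a_k=1/L$ and $N_k=L$ for $L$ rounds.

To pass from $n$ to $n+1$, play $L$ games in succession. Let $T_i$ be the last answer before the $i$-th game starts, with $T_1:=1$. In the $i$-th game use the strategy for $(n,2^{-i}/T_i)$, but divide the coefficients by $L$ and replace $N_k$ by $\max\{N_k,L\}$. The coefficients sum to $1$, and the answers form a set in $\Sch_{n+1}$.

Let $G\in\Sch_n$ be a non-empty set of answers, with $\min G$ played in game $i_0$. For $i>i_0$, the set $G$ is a union of at most $\min G\le T_i$ members of $\Sch_{n-1}$. So game $i$ contributes at most $2^{-i}/L$ to $\sum_{t_k\in G}a_k$. Game $i_0$ contributes at most $1/L$, and the total is at most $2/L\le\eps$.
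\end{proof}

We call this the \emph{$(n,\eps)$-strategy}. Since any partial play can be completed, each named coefficient is at most $\eps$, and the pairs played up to any round form an $(n,\eps)$-average. The lemma also shows that complete $(n,\eps)$-averages can be formed from any tail of an infinite block sequence.

Fix the parameters
\[
m_j:=2^{2^{j-1}},\quad q_j:=2^j+2,\quad n_1:=1,\quad n_j:=q_jn_{j-1}+1\ \ (j\ge2),\quad\eps_j:=\frac1{4q_jm_j^3}.
\]
Note that $m_2=4$ and $m_{j+1}=m_j^2$. There are countably many tuples $(j,h_1,\dots,h_r)$ with $j$ odd, $r\ge0$ and $h_i\in c_{00}$ having rational coordinates. Fix an injection $\sigma$ from these tuples into the even integers such that $\sigma(j,h_1,\dots,h_r)>j$.

Let $W_1,W_2,\dots$ be the smallest subsets of $c_{00}$ for which the following two rules hold, where $W:=\{\pm e_n^*:n\in\N\}\cup\bigcup_jW_j$.
\begin{enumerate}[label=(W\arabic*)]
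\item If $j$ is even and $(f_l)$ is an $n_j$-admissible sequence in $W$, possibly empty, then $m_j^{-1}\sum_lf_l\in W_j$.
\item If $j$ is odd, $E$ is an interval and $(h_l)$ is $j$-special, then $\pm m_j^{-1}E\sum_lh_l\in W_j$. Here $(h_l)$ is \emph{$j$-special} if it is $n_j$-admissible and $h_l\in W_{\sigma(j,h_1,\dots,h_{l-1})}$ for every $l$.
\end{enumerate}
By induction on the construction, each $W_j$ is symmetric and closed under restriction to intervals. Every $f\in W_j$ equals $m_j^{-1}\sum_lf_l$ for some $n_j$-admissible sequence in $W$, and satisfies $\norm f_\infty\le1/m_j$.

Let $\X$ be the completion of $c_{00}$ under the norm $\norm x:=\sup_{f\in W}f(x)$. The unit vectors form a normalized bimonotone basis of $\X$. Applying (W1) to almost norming functionals $f_k$ with $\ran f_k\subset\ran x_k$, we get
\begin{equation}\label{eq:lower}
\Big\|\sum_kx_k\Big\|\ge\frac1{m_j}\sum_k\norm{x_k}\qquad\text{if $j$ is even and $(x_k)$ is $n_j$-admissible.}
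\end{equation}
For even $J$, define a norm $\rho_J$ on $c_{00}$ by
\[
\rho_J(x):=\sup\Big\{\Big|\sum_lf_l(x)\Big|:(f_l)\text{ is an $n_J$-admissible sequence in }W\Big\}.
\]
Then
\begin{equation}\label{eq:rho}
\norm x\le\rho_J(x)\le m_J\norm x,\qquad\text{and}\qquad|f(x)|\le\frac{\rho_J(x)}{m_i}\quad\text{if }f\in W_i,\ i\le J.
\end{equation}

\subsection{Estimates on block sequences}

Let $(x_k)$ be a block sequence and let $(f_l)$ be $n$-admissible. Put $t_k:=\min\supp x_k$ and $s_l:=\min\supp f_l$. Say that $x_k$ is \emph{cut} if $t_k<s_l\le\max\supp x_k$ for some $l$. After its least element is removed, the set $\{t_k:x_k\text{ is cut}\}$ is a spread of a subset of $\{s_l\}_l$. Hence
\begin{equation}\label{eq:cut}
\{t_k:x_k\text{ is cut}\}\text{ is a union of two members of }\Sch_n.
\end{equation}
If $x_k$ is not cut, then either $x_k<f_1$, or $\sum_if_i(x_k)=f_l(x_k)$ for the last index $l$ with $s_l\le t_k$.

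\begin{lem}\label{lem:small-rho}
Let $J$ be even.
\begin{enumerate}
\item If $(x_k)$ is a block sequence in $B_\X$ and $(a_k,t_k)$ is an $(n_J+1,\frac1{2m_J})$-average, then $\rho_J(\sum_ka_kx_k)\le2$.
\item For every infinite normalized block sequence $(v_k)$ there is a finite sum $u=\sum_kb_kv_k$ with $b_k\ge0$, $\sum_kb_k\le m_{J+2}$, $\norm u=1$ and $\rho_J(u)\le4$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $(f_l)$ be $n_J$-admissible in $W$. If $x_k$ is not cut, then $|\sum_lf_l(x_k)|\le1$. If it is cut, this quantity is at most $m_J$ by \eqref{eq:rho}. By \eqref{eq:cut}, the coefficients of the cut vectors sum to at most $1/m_J$.

(ii) Put $v_k^0:=v_k$. Given $(v_k^r)_k$, form a block sequence $(w_k^{r+1})_k$ of complete $(n_J+1,\frac1{2m_J})$-averages of its terms, and put $v_k^{r+1}:=w_k^{r+1}/\|w_k^{r+1}\|$. By \eqref{eq:convolution}, each $v_k^r$ is a positive combination of an $r(n_J+1)$-admissible subsequence of $(v_i)$.

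Let $d:=2^{J+1}+1$, so that $2^d>m_{J+2}$ and $d(n_J+1)\le n_{J+2}$. For $r\le d$, the coefficients of $v_k^r$ with respect to $(v_i)$ sum to at most $m_{J+2}$, by \eqref{eq:lower}. If $\norm{w_k^r}<\frac12$ for all $k$ and all $1\le r\le d$, then the coefficients of $v_k^d$ sum to at least $2^d$, which is impossible. So $\norm{w_k^r}\ge\frac12$ for some $k$ and some $1\le r\le d$. By (i), $u:=v_k^r$ is as required.
\end{proof}

All further upper estimates come from the next lemma. Fix $j\ge2$ and a finite block sequence $(x_k)$. For $q\ge0$, let $\T_q$ be the family of unions of $4q$ members of $\Sch_{qn_{j-1}}$. These families increase with $q$ and are closed under subsets, and $\T_1$ contains every set with at most four elements. For $f\in c_{00}$ and $\lambda>0$, put
\[
T(f,\lambda):=\{t_k:|f(x_k)|>\lambda\}.
\]
Since $q_jn_{j-1}=n_j-1$, every $(n_j,\eps_j)$-average satisfies
\begin{equation}\label{eq:mass}
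\sum_{t_k\in G}a_k\le4q_j\eps_j=m_j^{-3}\qquad\text{for }G\in\T_{q_j}.
\end{equation}

\begin{lem}\label{lem:count}
With this notation, the following hold.
\begin{enumerate}
\item If $(f_l)$ is $n_{j-1}$-admissible and $T(f_l,\lambda)\in\T_q$ for all $l$, then $T(\sum_lf_l,\lambda)\in\T_{q+1}$.
\item Let $\norm{x_k}\le C$ for all $k$, and let $\theta\ge m_j^{-2}$. Suppose that $T(f,C\theta)$ has at most four elements whenever $f\in W_i$ and $i\ge j$. Then $T(f,C\theta)\in\T_{q_j-2}$ for every $f\in W$. Consequently, $\norm{\sum_ka_kx_k}\le2C\theta$ if $(a_k,t_k)$ is an $(n_j,\eps_j)$-average.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $G_l:=T(f_l,\lambda)\cap[s_l,s_{l+1})$, where the last interval is unbounded. Each element of $T(\sum_lf_l,\lambda)$ comes from a cut vector or lies in some $G_l$. Write $G_l=\bigcup_{r=1}^{4q}G_{l,r}$ with $G_{l,r}\in\Sch_{qn_{j-1}}$. For fixed $r$, the non-empty sets $G_{l,r}$ are successive and $\min G_{l,r}\ge s_l$. By \eqref{eq:convolution}, their union is in $\Sch_{(q+1)n_{j-1}}$. By \eqref{eq:cut}, two more sets cover the cut vectors.

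(ii) Put $\lambda_q:=C\max\{\theta,2^{-q}\}$. We show by induction on $q$ that $T(f,\lambda_q)\in\T_q$ for all $f\in W$. For $q=0$ the set is empty. Assume the claim for $q$. If $f=\pm e_n^*$, or if $f\in W_i$ with $i\ge j$, then $T(f,\lambda_{q+1})$ has at most four elements. Otherwise $f=m_i^{-1}\sum_lf_l$ with $i<j$, where $(f_l)$ is an $n_{j-1}$-admissible sequence in $W$. Since $m_i\lambda_{q+1}\ge\lambda_q$, part (i) gives
\[
T(f,\lambda_{q+1})\subset T\Big(\sum_lf_l,\lambda_q\Big)\in\T_{q+1}.
\]
For $q=2^j=q_j-2$ we have $\lambda_q=C\theta$, which is the first assertion. By \eqref{eq:mass}, it follows that $|f(\sum_ka_kx_k)|\le C\theta+Cm_j^{-3}\le2C\theta$ for all $f\in W$.
\end{proof}

\begin{defn}
Let $j$ be even and $C>0$.
\begin{enumerate}
\item A finite block sequence $(x_k)$ is \emph{$(C,j)$-rapidly increasing} if there are even integers $J_k\ge j$ such that $\rho_{J_k}(x_k)\le C$, and $m_j^2\norm{x_l}_{\ell_1}\le Cm_{J_k}$ whenever $l<k$.
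\item A vector $z\in c_{00}$ is \emph{$(C,j)$-exact} if $\norm z\le C$ and
\[
\Big|\sum_lf_l(z)\Big|\le\frac C{m_i}
\]
whenever $i\le j$ and $(f_l)$ is an $n_{j-1}$-admissible sequence in $\bigcup\{W_r:r\ge i,\ r\ne j\}$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:exact}
Let $j$ be even, let $(x_k)$ be $(C,j)$-rapidly increasing, and let $(a_k,t_k)$ be an $(n_j,\eps_j)$-average. Then $z:=m_j\sum_ka_kx_k$ is $(2C,j)$-exact.
\end{lem}

\begin{proof}
By \eqref{eq:rho}, $\norm{x_k}\le C$ for all $k$, and $T(f,C/m_j)=\emptyset$ for $f\in W_j$. Next let $f\in W_r$ with $r>j$. If $J_k\ge r$, then $|f(x_k)|\le C/m_r\le C/m_j^2$. If $k_0$ is the last index with $J_{k_0}<r$, then for $k<k_0$ we have $|f(x_k)|\le\norm{x_k}_{\ell_1}/m_{J_{k_0}}\le C/m_j^2$. Thus
\begin{equation}\label{eq:high}
T(f,C/m_j^2)\text{ has at most one element if }f\in W_r,\ r>j.
\end{equation}
So Lemma~\ref{lem:count}(ii) applies with $\theta=1/m_j$. It gives $\norm z\le2C$, and $T(g,C/m_j)\in\T_{q_j-2}$ for all $g\in W$.

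Let $i$ and $(f_l)$ be as in the definition of exactness, and put $\lambda:=C/(m_im_j)$. If $f_l\in W_r$ with $r>j$, then $T(f_l,\lambda)\in\T_1$ by \eqref{eq:high}. If $f_l\in W_r$ with $i\le r<j$, then $m_rf_l$ is the sum of an $n_{j-1}$-admissible sequence in $W$. In that case Lemma~\ref{lem:count}(i) gives
\[
T(f_l,\lambda)\subset T(m_rf_l,C/m_j)\in\T_{q_j-1}.
\]
A second application of Lemma~\ref{lem:count}(i) yields $T(\sum_lf_l,\lambda)\in\T_{q_j}$. Also $|\sum_lf_l(x_k)|\le\rho_{J_k}(x_k)\le C$ for every $k$. By \eqref{eq:mass},
\[
\Big|\sum_lf_l(z)\Big|\le m_j(\lambda+Cm_j^{-3})\le\frac{2C}{m_i}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dependent}
Let $j\ge3$ be odd, let $(h_k)_{k\le d}$ be $j$-special, and put $j_k:=\sigma(j,h_1,\dots,h_{k-1})$. Let $(z_k)_{k\le d}$ be a block sequence such that $z_k$ is $(C,j_k)$-exact, $\ran h_k\subset\ran z_k$ and $h_k(z_k)=0$ for every $k$. If $(c_k,\min\supp z_k)$ is an $(n_j,\eps_j)$-average, then
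\[
\Big\|\sum_kc_kz_k\Big\|\le\frac{2C}{m_j^2}.
\]
\end{lem}

\begin{proof}
We check the hypothesis of Lemma~\ref{lem:count}(ii) for $(z_k)$, with $\theta:=m_j^{-2}=1/m_{j+1}$. The integers $j_k$ are distinct and at least $j+1$. So if $f\in W_i$ with $i>j$, exactness gives $|f(z_k)|\le C\theta$ for all $k$, except possibly the one with $j_k=i$.

Now let $f=\pm m_j^{-1}E\sum_{l\le d'}h_l'\in W_j$, where $(h_l')$ is $j$-special, and put $j_l':=\sigma(j,h_1',\dots,h_{l-1}')$. Let $p$ be the largest integer with $0\le p\le\min\{d,d'\}$ such that $h_l=h_l'$ for all $l\le p$. Discard the indices $p$ and $p+1$. Discard also the at most two indices $k$ for which $\ran z_k$ meets $E$ without being contained in it.

Let $k$ be a remaining index. If $k<p$, then among the $h_l'$ only $h_k'=h_k$ has support meeting $\ran z_k$. Since $h_k(z_k)=0$, we get $f(z_k)=0$. If $k>p+1$, then $j_k\ne j_l'$ for every $l$. Indeed, equality would force $l=k$ and $h_{p+1}=h_{p+1}'$, by the injectivity of $\sigma$. The non-zero functionals $Eh_l'\in W_{j_l'}$ form an $n_j$-admissible sequence, and $n_j\le n_{j_k-1}$. Exactness of $z_k$, with $i=j+1$, therefore gives $|f(z_k)|\le C\theta$.
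\end{proof}

\begin{prop}\label{prop:reflexive}
The space $\X$ is reflexive.
\end{prop}

\begin{proof}
By James' theorem, it suffices to show that the basis is boundedly complete and shrinking. Suppose that a basis series diverges. Then it splits into consecutive blocks of norm at least some $\delta>0$. By \eqref{eq:lower} with $j=2$, the sum of $L$ consecutive blocks supported beyond $L$ has norm at least $L\delta/4$. So the partial sums are unbounded, and the basis is boundedly complete.

If the basis is not shrinking, there are $\varphi\in B_{\X^*}$, $\delta>0$ and a normalized block sequence $(v_i)$ with $\varphi(v_i)\ge\delta$. By Lemma~\ref{lem:small-rho}(i), for each even $J$ there are convex combinations $x$ of the $v_i$, supported arbitrarily far out, with $\rho_J(x)\le2$. Given an even $j$, answer the $(n_j,\eps_j)$-strategy with such vectors, chosen to form a $(2,j)$-rapidly increasing sequence $(x_k)$. Lemma~\ref{lem:exact} gives $\delta\le\varphi(\sum_ka_kx_k)\le4/m_j$. This is false for large $j$.
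\end{proof}

\subsection{The obstruction}

We can now carry out the plan described at the start of the section. The delicate point is Step~2 below. A single move only gives a vector with small $\rho_J$-norm at a scale that depends on $J$. The lower estimate \eqref{eq:lower} lets us add many such moves and reach a scale independent of $J$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $Z$ is a closed subspace of $\X$, that $|\cdot|$ is an equivalent norm on $Z$, and that $x$ is a super Daugavet point of $(Z,|\cdot|)$. After rescaling, we may assume that $\norm z\le|z|\le A\norm z$ on $Z$. Let $B$ be the unit ball of $(Z,|\cdot|)$, and put
\[
\eta:=\frac1{6A},\qquad U:=\{y\in\X:\dist(y,B)<\eta\},
\]
where the distance is measured in $\norm\cdot$. The set $U$ is convex, and $\norm{y-x}<3$ for all $y\in U$. For $y,y'\in U$, write
\[
\kappa(y,y'):=\norm{y+y'-2x}.
\]

\medskip\noindent\textbf{Step 1.} \emph{If $y,y'\in U$ and $\kappa(y,y')\le\eta$, then for every $N$ there is $v\in c_{00}$ with $v>N$, $\norm v=1$ and $y+\eta v\in U$.}

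Choose $z\in B$ with $r:=\eta-\norm{y-z}>0$, and let $P_N$ be the $N$-th basis projection. The set $\{z'\in B:\norm{P_N(z'-z)}<r/2\}$ is non-empty and relatively weakly open in $B$. So it contains a point $z'$ with $|x-z'|>2-\frac16$. Take a functional $\varphi$ of norm one on $(Z,|\cdot|)$ with $\varphi(x)>\frac56$ and $\varphi(z')<-\frac56$. Extend it to $\X$ with $\norm\varphi\le A$. Then $\varphi\le\frac76$ on $U$.

There is $w\in c_{00}$, supported beyond $N$, with $\norm{w-(z'-z)}<r$. Then $\norm{y+w-z'}<\eta$, so $y+w\in U$ and $\varphi(y+w)<-\frac23$. On the other hand,
\[
\varphi(y)=2\varphi(x)-\varphi(y')+\varphi(y+y'-2x)>\frac{10}6-\frac76-\frac16=\frac13.
\]
Hence $\varphi(w)<-1$, and $\norm w>1/A>\eta$. By the convexity of $U$, we can take $v:=w/\norm w$.

\medskip\noindent\textbf{Step 2.} \emph{Let $y,y'\in U$ with $\kappa(y,y')\le\eta/2$, let $J$ be even and let $N\in\N$. There are $u,u'\in c_{00}$ with $N<u<u'$, and $f\in W$ with $\ran f\subset\ran(u+u')$, such that}
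\[
f(u)=1,\qquad f(u')=-1,\qquad\rho_J(u+u')\le256,
\]
\emph{and $y+tu\in U$ and $y'+tu'\in U$ whenever $0\le t\le\eta/64$.}

Put $m:=m_{J+2}$ and $L:=m/2$. We construct $w_1<\dots<w_L$, supported beyond $\max\{N,L\}$, such that
\[
\norm{w_i}=1,\qquad\rho_J(w_i)\le4,\qquad y_i:=y+\frac\eta m(w_1+\dots+w_i)\in U.
\]
Suppose that $y_i$ has been defined, where $0\le i<L$ and $y_0:=y$. Then $\kappa(y_i,y')\le\eta/2+L\eta/m=\eta$. By Step~1 there is an infinite normalized block sequence $(v_k)$, starting as far out as we wish, with $y_i+\eta v_k\in U$ for all $k$. Let $w_{i+1}=\sum_kb_kv_k$ be given by Lemma~\ref{lem:small-rho}(ii). Since $b_k\ge0$ and $\sum_kb_k\le m$, the point $y_{i+1}$ is a convex combination of $y_i$ and the points $y_i+\eta v_k$. So $y_{i+1}\in U$.

Put $w:=\frac1L\sum_iw_i$. Then $y+\frac\eta2w\in U$ and $\rho_J(w)\le4$. The sequence $(w_i)$ is $1$-admissible, so $\norm w\ge\frac14$ by \eqref{eq:lower}. Choose $g\in W$ with $\ran g\subset\ran w$ and $g(w)\ge\frac18$, and put $u:=4w/g(w)$. Then $g(u)=4$, $\rho_J(u)\le128$, and $y+tu\in U$ for $0\le t\le\eta/64$.

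The same construction for the pair $(y',y)$ gives $u'>u$ and $g'$. The sequence $(g,-g')$ is $1$-admissible, so $f:=\frac14(g-g')$ belongs to $W_2$. It has the required properties.

\medskip\noindent\textbf{Step 3.} \emph{Put $C:=512$. Let $y,y'\in U$ with $\kappa(y,y')\le\eta/4$, let $j$ be even, let $N\in\N$ and let $0<\lambda\le\eta/(4C)$. There are disjointly supported $w,w'\in c_{00}$ with $w,w'>N$, and $h\in W_j$ with $\ran h\subset\ran(w+w')$, such that $w+w'$ is $(C,j)$-exact and}
\[
h(w)=1,\qquad h(w')=-1,\qquad y+\lambda w\in U,\qquad y'+\lambda w'\in U.
\]

We answer the $(n_j,\eps_j)$-strategy with vectors $x_k=u_k+u_k'$ obtained from Step~2, and denote the accompanying functionals by $f_k$. We maintain that $(x_l)_{l\le k}$ is $(256,j)$-rapidly increasing and that
\[
y_k:=y+\lambda m_j\sum_{l\le k}a_lu_l\in U,\qquad y_k':=y'+\lambda m_j\sum_{l\le k}a_lu_l'\in U.
\]
Suppose this holds after $k\ge0$ rounds. By Lemma~\ref{lem:exact},
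\[
\kappa(y_k,y_k')\le\frac\eta4+\lambda\Big\|m_j\sum_{l\le k}a_lx_l\Big\|\le\frac\eta4+\lambda C\le\frac\eta2 .
\]
If the strategy has not stopped, it names $a_{k+1}$ and $N_{k+1}$. Apply Step~2 to $(y_k,y_k')$, with supports beyond $N$, $N_{k+1}$ and $x_k$, and with $J$ large enough to keep the sequence rapidly increasing. Answer $t_{k+1}:=\min\supp x_{k+1}$. Since $\lambda m_ja_{k+1}\le\lambda m_j\eps_j\le\eta/64$, both $y_{k+1}$ and $y_{k+1}'$ are in $U$.

When the strategy stops, put
\[
w:=m_j\sum_ka_ku_k,\qquad w':=m_j\sum_ka_ku_k',\qquad h:=\frac1{m_j}\sum_kf_k.
\]
Since $\ran f_k\subset\ran x_k$, the sequence $(f_k)$ is $n_j$-admissible, and so $h\in W_j$. Moreover $h(w)=-h(w')=\sum_ka_k=1$. The vector $w+w'$ is $(C,j)$-exact by Lemma~\ref{lem:exact}.

\medskip\noindent\textbf{Step 4.} \emph{The contradiction.}

Fix an odd $j\ge3$ with $8C/m_j\le\eta/4$. Then also $4m_j\eps_j\le\eta/(4C)$. We answer the $(n_j,\eps_j)$-strategy once more, now writing $c_k$ for its coefficients. Start with $y_0=y_0':=x$.

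Suppose that $y_{k-1},y_{k-1}'\in U$ satisfy $\kappa(y_{k-1},y_{k-1}')\le\eta/4$, and that the strategy names $c_k$ and $N_k$. Apply Step~3 to this pair with the even index $j_k:=\sigma(j,h_1,\dots,h_{k-1})$, with $\lambda:=4m_jc_k$, and with supports beyond $N_k$ and all earlier vectors. We obtain $w_k$, $w_k'$ and $h_k\in W_{j_k}$ such that
\[
y_k:=y_{k-1}+4m_jc_kw_k\in U,\qquad y_k':=y_{k-1}'+4m_jc_kw_k'\in U.
\]
Put $z_k:=w_k+w_k'$, and answer $t_k:=\min\supp z_k$. Since $\ran h_l\subset\ran z_l$ for all $l\le k$, the sequence $(h_l)_{l\le k}$ is $n_j$-admissible, and hence $j$-special. Also $h_l(z_l)=0$, so Lemma~\ref{lem:dependent} gives
\[
\kappa(y_k,y_k')=4m_j\Big\|\sum_{l\le k}c_lz_l\Big\|\le\frac{8C}{m_j}\le\frac\eta4.
\]
Thus the construction continues until the strategy stops, say after $d$ rounds.

By (W2), the functional $h:=m_j^{-1}\sum_{k\le d}h_k$ belongs to $W$. Therefore
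\[
\norm{y_d-x}\ge h(y_d-x)=4\sum_{k\le d}c_kh_k(w_k)=4.
\]
But $y_d\in U$, so $\norm{y_d-x}<3$. This contradiction, together with Proposition~\ref{prop:reflexive}, proves the theorem.
\end{proof}

Combining Theorems~\ref{thm:daugavet} and~\ref{thm:counter} with the implications recalled in the introduction, we obtain the following.

\begin{cor}\label{cor:summary}
Every infinite dimensional Banach space can be renormed with a point that is simultaneously a $\Delta$-, super $\Delta$-, ccs $\Delta$-, ccw $\Delta$- and Daugavet point. For each of the two remaining notions of Definition~\ref{defn:points}, super Daugavet and ccs Daugavet, the corresponding statement is false.
\end{cor}

The failure for ccs Daugavet points was already known, since such a point forces every ccs of the ball to have diameter $2$ \cite{MPRZ}, which cannot happen in a reflexive space. We do not have an isomorphic characterization of the spaces that can be renormed with a super Daugavet point. In particular, we do not know the answers to the following questions.

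\begin{quest}
If a subspace of $X$ has a super Daugavet point, can $X$ be renormed with a super Daugavet point? Can the space in Theorem~\ref{thm:counter} be chosen superreflexive?
\end{quest}

\end{document}
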